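\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Questions}[Theorem]{Questions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\aug}{aug}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\mm}{\mathfrak{m}}
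\newcommand{\ins}{\mathrm{ins}}
\newcommand{\wild}{\mathrm{wild}}

\begin{document}

\title{Prill's Theorem for Finite Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of an action of a finite group scheme on a power series ring can be read off from the quotient singularity. We assume only that the action fixes the closed point and is free in codimension one. Over an algebraically closed field of characteristic $p>0$, the results are as follows:
\begin{enumerate}
\item The singularity determines the group scheme and its representation on the tangent space. Hence, small finite subgroup schemes of $\GL_d$ with isomorphic quotients are conjugate. Liedtke, Martin, and Matsumoto proved this for isolated quotients by linearly reductive group schemes.
\item All such actions of $G$ are determined by their quotients if and only if $G$ is \'etale or linearly reductive.
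\item For every $p$, some surface singularity is the quotient of infinitely many pairwise non-conjugate $\balpha_p$-actions of this kind.
\end{enumerate}
We also extend (1) to arbitrary ground fields, where it holds up to twisting, and to representations of linearly reductive group schemes of positive dimension in characteristic $p$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Small actions and their quotients}
Fix an algebraically closed field $k$ of characteristic $p>0$. Write $\hA^d=\Spec S$, where $S=k[[u_1,\dots,u_d]]$ has maximal ideal $\mm$. We call an action of a finite group scheme $G$ on $\hA^d$ \emph{small} if the stabiliser of the closed point is $G$ and the action is free outside a closed subset of codimension at least two. It is \emph{very small} if, in addition, it is free outside the closed point. A finite subgroup scheme of $\GL_d$ is \emph{small} if its linear action is.

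A small action has a \emph{quotient singularity} $X=\hA^d/G=\Spec S^G$ and a \emph{tangent representation} $(\mm/\mm^2)^\vee$. Actions of $G_1$ and $G_2$ are \emph{conjugate} if they correspond under an isomorphism $G_1\cong G_2$ and a change of coordinates. All isomorphisms are over $k$.

Over the complex numbers, Prill \cite{Prill} proved that two small finite subgroups of $\GL_d$ with isomorphic quotient singularities are conjugate. One recovers the action from the universal cover of the smooth locus, and this works for \'etale group schemes in every characteristic. For other group schemes, the following is known.
\begin{enumerate}
\item Liedtke, Martin, and Matsumoto \cite[Theorem 8.1]{LRQ} proved that two \emph{very small} actions with isomorphic quotients are conjugate, provided that one of the two group schemes is \emph{linearly reductive}.
\item In \cite[Questions 1.2]{RDP}, the same authors asked whether the quotient of an arbitrary very small action determines the group scheme and the action. They proved that the group scheme is unique for rational double points, apart from some $D_n^r$ in characteristic $2$.
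\item For small actions, the F-regularity of $X$ detects whether $G$ is linearly reductive, and in that case the F-signature gives the length of $G$, see \cite{CR, HK, LY}. Vial \cite{Vial} has recently obtained linear reductivity for quasi-torsors over splinters.
\end{enumerate}
The purpose of this article is to find out what remains of (1) when both of its hypotheses are dropped.

\subsection{Recovering the group scheme}
The group scheme and the linear part of the action can always be recovered.

\begin{Theorem}[Theorem \ref{thm: main}]\label{intro: main}
For $i=1,2$, let $G_i$ be a finite group scheme with a small action on $\hA^d$ and tangent representation $V_i$. If $\hA^d/G_1\cong\hA^d/G_2$, then
\begin{enumerate}
\item the quotient stacks $[\hA^d/G_1]$ and $[\hA^d/G_2]$ are isomorphic, and
\item there is an isomorphism $\varphi:G_1\to G_2$ with $V_1\cong\varphi^*V_2$.
\end{enumerate}
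\end{Theorem}

For linear actions, this is Prill's theorem with no restriction on the finite group scheme.

\begin{Corollary}[Corollary \ref{cor: Prill}]
Two small finite subgroup schemes of $\GL_d$ are conjugate if and only if their quotient singularities are isomorphic.
\end{Corollary}

The proof in \cite{LRQ} rests on the fact that $G^\circ$ is diagonalisable and uses toric geometry. We use the purity theorem for finite torsors of Moret-Bailly \cite[Lemme 2]{MB} instead. We apply it twice to the fibre product of the two quotient maps. This step is modelled on the uniqueness of canonical Deligne--Mumford stacks \cite{Vistoli, FMN}. Canonical stacks for linearly reductive quotient singularities were constructed by Satriano \cite{Satriano}.

\subsection{Recovering the action}
Theorem \ref{intro: main} recovers the action on $S/\mm^2$. This order is optimal, since the action on $S/\mm^3$ is not determined by the quotient in general (Example \ref{ex: nonlinear}). Our second main result lists the group schemes for which the whole action is always determined.

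\begin{Theorem}[Theorem \ref{thm: range}]\label{intro: range}
For a finite group scheme $G$ over $k$, the following are equivalent:
\begin{enumerate}
\item Any two small actions of $G$ with isomorphic quotients are conjugate.
\item $G$ is \'etale or linearly reductive.
\end{enumerate}
\end{Theorem}

In particular, \cite[Theorem 8.1]{LRQ} holds in full for non-isolated singularities. Most of the work lies in constructing a counter-example for every $G$ that is neither \'etale nor linearly reductive. There are two cases.
\begin{enumerate}
\item If $G^\circ\cong\balpha_p$, then we rescale a vector field whose foliation has very few symmetries (Section \ref{sec: alpha}).
\item Otherwise, we compare the left and the right quotient by $G$ of a suitable formal scheme over a general linear group. The two resulting actions differ in an inseparable degree along the locus where the stabilisers are not linearly reductive (Section \ref{sec: general}).
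\end{enumerate}
For $G=\balpha_p$, the first construction takes place in dimension two.

\begin{Proposition}[Proposition \ref{prop: alpha}]
For every $p$, there are infinitely many pairwise non-conjugate very small $\balpha_p$-actions on $\hA^2$ with the same ring of invariants.
\end{Proposition}

Thus, the answer to the question from \cite{RDP} recalled above is positive for the group scheme and negative for the action.

\subsection{Other fields and other group schemes}
It was observed in \cite[Section 10.2]{LRQ} that uniqueness fails over fields that are not algebraically closed. We show that twisting by a $G$-torsor over the ground field is the only way in which Prill's theorem can fail (Theorem \ref{thm: fields}). Finiteness of $G$ can also be relaxed.

\begin{Theorem}[Theorem \ref{thm: toral}]
Among pairs $(G,V)$, where $G$ is an affine group scheme of finite type over $k$ such that $(G^\circ)_{\rm red}$ is a torus and $V$ is a small representation (Definition \ref{def: smallrep}), the completion of $k[V]^G$ at the origin determines $(G,V)$ up to isomorphism.
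\end{Theorem}

This covers all linearly reductive group schemes of finite type over $k$. It does not extend to the special linear groups (Example \ref{ex: SL}).

\section{Comparing two quotient presentations}\label{sec: compare}

In this section, $k$ is an arbitrary field. We show that two presentations of the same quotient have a common cover that is a torsor over each of them. An open subset of a Noetherian scheme is \emph{big} if its complement has codimension at least two. Preimages of big open subsets under flat morphisms of Noetherian schemes are big. Torsors are fppf torsors.

\subsection{Purity}

\begin{Definition}
An affine group scheme $G$ of finite type over $k$ is \emph{almost toral} if there are subgroup schemes $G''\unlhd G'\unlhd G$ such that $G/G'$ is finite and \'etale, $G'/G''$ is a split torus, and $G''$ is finite and connected.
\end{Definition}

Every finite group scheme is almost toral. If $k$ is algebraically closed of characteristic $p$, then so is every $G$ for which $(G^\circ)_{\rm red}$ is a torus: take $G'=G^\circ$ and let $G''$ be a sufficiently high Frobenius kernel.

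For finite $G$, the next result is \cite[Lemme 2]{MB}, see also \cite{Marrama, CS}. Over a field it has a short proof, which we include.

\begin{Lemma}\label{lem: purity}
Let $G$ be almost toral, let $Y$ be a regular Noetherian affine $k$-scheme, and let $j:Y'\to Y$ be the inclusion of a big open subset. If $T'\to Y'$ is a $G$-torsor, then $T:=\Spec\Gamma(T',\OO_{T'})\to Y$ is a $G$-torsor for the induced action.
\end{Lemma}

\begin{proof}
We have $j_*\OO_{Y'}=\OO_Y$. By flat base change, a flat affine $Y$-scheme has the same global functions as its restriction to $Y'$. It therefore suffices to extend $T'$ to a faithfully flat affine $Y$-scheme of finite type. Indeed, this extension must be $T$, and then $G\times T\to T\times_YT$ is an isomorphism because it is one over $Y'$.

If $G$ is \'etale, then the torsor extends by Zariski--Nagata purity \cite[Exp.~X, \S3]{SGA1}. If $G$ is a split torus, then it extends because line bundles do. In both cases, the extension is regular and contains $T'$ as a big open subset. Applying this to $T'/G'\to Y'$ and then to $T'/G''\to T'/G'$, we may assume that $G$ is finite and connected, and that $k$ has characteristic $p>0$.

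Let $\mathcal{B}$ be the direct image of $\OO_{T'}$ on $Y'$. Choose $e$ such that all $p^e$-th powers in $k[G]$ lie in $k$. Then all $p^e$-th powers in $\mathcal{B}$ lie in $\OO_{Y'}$, as one checks on a trivialising cover. Hence, the iterated absolute Frobenius $F^e:Y'\to Y'$ factors through $T'$. Since the pullback of $\mathcal{B}$ to $T'$ is free, so is $F^{e*}\mathcal{B}$. By Kunz's theorem \cite{Kunz}, $F^e:Y\to Y$ is faithfully flat. Thus, $F^{e*}j_*\mathcal{B}=j_*F^{e*}\mathcal{B}$ is free of rank $|G|$, and $j_*\mathcal{B}$ is locally free of rank $|G|$ by descent. Its spectrum is the required extension.
\end{proof}

\subsection{The common cover}

\begin{Definition}
Let $X$ be a Noetherian affine $k$-scheme. A \emph{presentation} of $X$ consists of an almost toral group scheme $G$, a regular Noetherian affine $G$-scheme $Y$, and an invariant morphism $\pi:Y\to X$ with the following property: there is a big open $U\subseteq X$ such that $\pi^{-1}(U)$ is big in $Y$ and is a $G$-torsor over $U$.

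An \emph{origin} of the presentation is a fixed point in $Y(k)$ that lies in every non-empty $G$-stable closed subscheme of $Y$.
\end{Definition}

A small action of a finite group scheme on $\hA^d$ is a presentation of its quotient, with the closed point as origin. Indeed, the quotient map is finite and surjective with normal target, so it preserves codimension, and it is a torsor on the free locus.

Let $V$ be a representation of $G$ and let $P$ be a $G$-torsor over $k$. The \emph{twist} of $(G,V)$ by $P$ is the group scheme $\Aut_G(P)$ with its representation $(\OO(P)\otimes V)^G$. As a scheme, this representation is $(P\times V)/G$. If $P(k)\neq\emptyset$, then the twist is isomorphic to $(G,V)$.

\begin{Proposition}\label{prop: compare}
Let $(G_i,Y_i,\pi_i)$, $i=1,2$, be presentations of $X$.
\begin{enumerate}
\item There is an affine $X$-scheme $Z$ with an action of $G_1\times G_2$ and with equivariant $X$-morphisms $Y_1\leftarrow Z\to Y_2$, such that $Z\to Y_1$ is a $G_2$-torsor and $Z\to Y_2$ is a $G_1$-torsor.
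\item The stabiliser of a field-valued point of $Z$ projects isomorphically onto the stabilisers of its images in $Y_1$ and $Y_2$.
\item Assume that $Y_i$ has an origin $y_i$, with tangent space $V_i$, for $i=1,2$. Then $(G_2,V_2)$ is isomorphic to the twist of $(G_1,V_1)$ by a $G_1$-torsor over $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $U_1,U_2\subseteq X$ be as in the definition, and set $U:=U_1\cap U_2$ and $Y_i':=\pi_i^{-1}(U)$. Since $\pi_i$ is flat over $U_i$, the open subset $Y_i'$ is big in $Y_i$. The scheme $Z':=Y_1'\times_UY_2'$ carries an action of $G_1\times G_2$. It is a $G_2$-torsor over $Y_1'$ and a $G_1$-torsor over $Y_2'$. Lemma \ref{lem: purity} extends both torsors, and both extensions have the total space
$$
 Z\,:=\,\Spec\Gamma(Z',\OO_{Z'}).
$$
This proves (1). If $g_1\in G_1$ fixes the image of $z\in Z$ in $Y_1$, then there is a unique $g_2\in G_2$ with $(g_1,g_2)z=z$. This and its mirror image give (2).

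For (3), note that by descent, the $(G_1\times G_2)$-stable closed subschemes of $Z$ are exactly the preimages of the $G_i$-stable closed subschemes of $Y_i$. Hence, for each $i$, the fibre of $Z$ over $y_i$ is the smallest non-empty stable closed subscheme of $Z$. The two fibres are therefore the same subscheme $P$. It is a torsor over $k$ under $G_1$ and under $G_2$, and the two actions commute, so that $G_2\cong\Aut_{G_1}(P)$.

Let $I$ be the ideal of $P$ in $Z$. As $Z$ is flat over $Y_1$ and $Y_2$, we have $(G_1\times G_2)$-equivariant isomorphisms of $\OO(P)$-modules
$$
 \OO(P)\otimes V_1^\vee\,\cong\,I/I^2\,\cong\,\OO(P)\otimes V_2^\vee .
$$
Dualising and taking $G_1$-invariants, we get $V_2\cong(\OO(P)\otimes V_1)^{G_1}$.
\end{proof}

\section{Uniqueness of the group scheme and of the representation}\label{sec: unique}

In this section, we deduce our uniqueness results from Proposition \ref{prop: compare}. From now on, $k$ is again algebraically closed of characteristic $p>0$, except in Theorem \ref{thm: fields}.

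\subsection{Finite group schemes}

\begin{Theorem}\label{thm: main}
For $i=1,2$, let $G_i$ be a finite group scheme with a small action on $Y_i=\hA^d$ and tangent representation $V_i$. Assume that $Y_1/G_1\cong Y_2/G_2=:X$. Then,
\begin{enumerate}
\item $[Y_1/G_1]$ and $[Y_2/G_2]$ are isomorphic over $X$,
\item there is an isomorphism $\varphi:G_1\to G_2$ with $V_1\cong\varphi^*V_2$, and
\item if $G_1$ is \'etale or linearly reductive, then the two actions are conjugate.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Z$ be as in Proposition \ref{prop: compare}. Both stacks are isomorphic to $[Z/(G_1\times G_2)]$, which is (1). Every $G_1$-torsor over $k$ has a $k$-point, so (2) follows from Proposition \ref{prop: compare} (3).

If $G_1$ is linearly reductive, then so is $G_2$ by (2). An equivariant section of $\mm\to\mm/\mm^2$ identifies each action with the linear action on the completion of $V_i$. Hence, the actions are conjugate by (2).

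If $G_1$ is \'etale, then so is $G_2$, and $Z$ is finite and \'etale over the strictly henselian schemes $Y_i$. A connected component of $Z$ then maps isomorphically to $Y_1$ and to $Y_2$. Each $G_i$ permutes the components simply transitively. So the stabiliser of the chosen component is the graph of an isomorphism $G_1\cong G_2$, for which the resulting isomorphism $Y_1\cong Y_2$ is equivariant.
\end{proof}

\begin{Corollary}\label{cor: Prill}
For small finite subgroup schemes $G_1,G_2\subseteq\GL_d$, the following are equivalent:
\begin{enumerate}
\item $G_1$ and $G_2$ are conjugate under $\GL_d(k)$.
\item The varieties $\mathbb{A}^d/G_1$ and $\mathbb{A}^d/G_2$ are isomorphic.
\item The singularities $\hA^d/G_1$ and $\hA^d/G_2$ are isomorphic.
\end{enumerate}
\end{Corollary}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ is Theorem \ref{thm: main} (2).

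Assume (2), and by symmetry assume $|G_1|\geq|G_2|$. We apply Proposition \ref{prop: compare} to the two presentations of $\mathbb{A}^d/G_1$ and choose $z\in Z(k)$ above $0\in Y_1=\mathbb{A}^d$. The image $v$ of $z$ in $Y_2=\mathbb{A}^d$ has stabiliser isomorphic to $G_1$, so it is fixed by $G_2$. Translation by $v$ is $G_2$-equivariant, so we may assume $v=0$. Completing, we obtain (3).
\end{proof}

If $G_1$ is linearly reductive, then the $G_2$-action in Theorem \ref{thm: main} is linearisable. For this, it is not enough that the $G_1$-action is linear.

\begin{Example}\label{ex: nonlinear}
On $S=k[[t,x_1,\dots,x_4,y_1,\dots,y_4]]$, consider the derivations
$$
 D_1=x_1\partial_{y_1}+x_2\partial_{y_2},\qquad D_2=x_3\partial_{y_3}+x_4\partial_{y_4}.
$$
Each of the pairs $(D_1,D_2)$ and $(D_1+tD_2,D_2)$ consists of commuting derivations with vanishing $p$-th powers. They define two actions of $\balpha_p\times\balpha_p$ with the same invariants, both free outside $\{x_1=x_2=0\}\cup\{x_3=x_4=0\}$. The first action is linear.

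The ideal generated by the image of a linear derivation is generated by part of a coordinate system. For $D_1+tD_2$, this ideal is $(x_1,x_2,tx_3,tx_4)$, which is not of that form, even in $S/\mm^3$. Thus, the second action is not linearisable, and the two actions on $S/\mm^3$ are not conjugate.
\end{Example}

\subsection{Arbitrary ground fields}
Twisted forms of quotients by \'etale group schemes are studied in \cite{Kollar}. For arbitrary finite group schemes, we have the following isomorphism criterion.

\begin{Theorem}\label{thm: fields}
Let $k$ be any field and let $G_i\subseteq\GL(V_i)$, $i=1,2$, be small finite subgroup schemes. Their quotient singularities are isomorphic over $k$ if and only if $(G_2,V_2)$ is isomorphic to the twist of $(G_1,V_1)$ by a $G_1$-torsor over $k$.
\end{Theorem}

\begin{proof}
Necessity is Proposition \ref{prop: compare} (3). Conversely, if $(G_2,V_2)$ is the twist by $P$, then we have isomorphisms of graded rings
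$$
 k[V_1]^{G_1}\,\cong\,\OO(P\times V_1)^{G_1\times G_2}\,\cong\,k[V_2]^{G_2},
$$
and we pass to completions.
\end{proof}

\subsection{Group schemes of positive dimension}
Let $G$ be almost toral. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, this includes all linearly reductive affine group schemes of finite type over $k$. Being an iterated extension of finite group schemes and a torus, $G$ is geometrically reductive. We use two consequences, for which we refer to \cite{Alper}:
\begin{enumerate}
\item[(a)] For a finite-dimensional representation $V$, the ring $k[V]^G$ is finitely generated, and $V\to\Spec k[V]^G$ is surjective.
\item[(b)] Given an equivariant surjection $S\to S'$ of $k$-algebras, every invariant of $S'$ has a positive power that lifts to $S^G$.
\end{enumerate}

\begin{Definition}\label{def: smallrep}
A finite-dimensional representation $V$ is \emph{small} if $\Spec k[V]^G$ has an open subset $U$ whose preimage in $V$ is big and is a $G$-torsor over $U$.
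\end{Definition}

For finite $G$, this agrees with the previous notion.

\begin{Theorem}\label{thm: toral}
Let $V_i$ be a small representation of an almost toral group scheme $G_i$, for $i=1,2$. If the completions of $k[V_1]^{G_1}$ and $k[V_2]^{G_2}$ at the origins are isomorphic, then there is an isomorphism $\varphi:G_1\to G_2$ with $V_1\cong\varphi^*V_2$.
\end{Theorem}

\begin{proof}
We drop the index $i$. Let $R$ be the completion of $A:=k[V]^G$ at the origin, and set $S:=k[V]\otimes_AR$. The point $y\in\Spec S$ above $0\in V$ is fixed and has tangent representation $V$. By Proposition \ref{prop: compare} (3), it suffices to show that $\Spec S\to\Spec R$ is a presentation with origin $y$.

The ring $S$ is of finite type over $R$. It is regular, since $A$ is excellent and hence $k[V]\to S$ is a regular homomorphism.

Next, the open subset $U$ of Definition \ref{def: smallrep} is big. Indeed, let $\mathfrak{p}$ be a prime of height one of the normal domain $A$. By (a), a uniformiser of $A_{\mathfrak p}$ is not a unit in $k[V]\otimes_AA_{\mathfrak p}$. A minimal prime over it has height one and lies over $\mathfrak{p}$, so $\mathfrak{p}\in U$. By flatness, the preimages of $U$ in $\Spec R$ and $\Spec S$ are big.

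Finally, let $I\subseteq S$ be a stable ideal that does not vanish at $y$. Applying (b) to $(0,1)\in S/I\times\kappa(y)$, we find $f\in I\cap S^G$ with $f(y)=1$. By flatness, $S^G$ is the local ring $R$. So $f$ is a unit and $I=S$.
\end{proof}

\begin{Example}\label{ex: SL}
Let $\SL_2$ act on $2\times5$ matrices and $\SL_3$ on $3\times5$ matrices. Both rings of invariants are the Pl\"ucker ring of ${\rm Gr}(2,5)\cong{\rm Gr}(3,5)$, see \cite{DCP}. The quotient maps are torsors on the matrices of full rank, whose complements have codimension $4$ and $3$. So both representations are small, and Theorem \ref{thm: toral} fails for reductive groups.
\end{Example}

\section{Group schemes with identity component $\alpha_p$}\label{sec: alpha}

In this section, we prove the following.

\begin{Proposition}\label{prop: alpha}
Let $G$ be a finite group scheme with $G^\circ\cong\balpha_p$. For some $d$, there are infinitely many pairwise non-conjugate small $G$-actions on $\hA^d$ with the same ring of invariants. If $G=\balpha_p$, then one can take $d=2$, and the actions are very small.
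\end{Proposition}

We have $G=\balpha_p\rtimes\Gamma$, where $\Gamma=G(k)$ acts on $\Lie(G)$ by a character $\chi$. A $G$-action on a $k$-algebra amounts to a $\Gamma$-action together with a $k$-derivation $D$ such that $D^p=0$ and $\gamma D\gamma^{-1}=\chi(\gamma)D$ for $\gamma\in\Gamma$. Let $n$ be the order of $\chi$, which is prime to $p$.

\subsection{A foliation with few symmetries}
Set $r:=(p+4)n$ and choose distinct $c_1,\dots,c_{2r}\in k$. In $k[[x,y]]$, with maximal ideal $\mm$, we set $z:=y+x^{n+1}$ and
$$
 \ell_i:=\begin{cases} y-c_ix & 1\leq i\leq r,\\ z-c_ix & r<i\leq 2r,\end{cases}
 \qquad a:=\prod_{i=1}^{2r}\ell_i,\qquad b:=x^{3r}.
$$
The ideal $(a,b)$ is $\mm$-primary. Both $a$ and $b$ are invariant under $(x,y)\mapsto(\zeta x,\zeta y)$ whenever $\zeta^n=1$. We consider the derivation
$$
 D\,:=\,a^p\,\partial_x+b^p\,\partial_y .
$$
Let $\Phi$ be the group of automorphisms $\phi$ of $k[[x,y]]$ such that $\phi D\phi^{-1}=f_\phi D$ for some unit $f_\phi$.

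\begin{Lemma}\label{lem: symmetries}
There is a normal subgroup $\Phi_0\subseteq\Phi$ of finite index such that every $\phi\in\Phi_0$ satisfies
$$
 \phi(x)\equiv\zeta x\quad\text{and}\quad f_\phi\equiv\zeta^{-1}\pmod{\mm^{pn+1}}
$$
for some $\zeta\in k$ with $\zeta^n=1$.
\end{Lemma}

\begin{proof}
Every $\phi\in\Phi$ preserves the ideal $(a^p,b^p)$ generated by the image of $D$. Since Frobenius is faithfully flat, $\phi$ preserves $(a,b)$. In particular, $\phi(a)\in(a)+\mm^{3r}$.

Fix $i$. In the discrete valuation ring $k[[x,y]]/(\ell_i)$, the product $\prod_j\phi(\ell_j)$ has order at least $3r$. The linear terms of its $2r$ factors are pairwise independent, so at most one factor has order greater than one. Hence, there is a unique $j$ with
\begin{equation}\label{eq: branch}
 \phi(\ell_j)\,\in\,(\ell_i)+\mm^{r+1}.
\end{equation}
Thus, $\Phi$ permutes the $2r$ lines in $\mm/\mm^2$ spanned by the $\ell_i$. Let $\Phi_0$ be the kernel of this permutation action.

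Let $\phi\in\Phi_0$, and write $x',y',z'$ for the images of $x,y,z$. Now \eqref{eq: branch} holds with $j=i$. For $i\leq r$, this gives
$$
 xy'-x'y\,=\,x\phi(\ell_i)-x'\ell_i\,\in\,(\ell_i)+\mm^{r+1}.
$$
If $xy'-x'y$ had order less than $r$, then its initial form would be divisible by $r$ pairwise independent linear forms, which is impossible. So $xy'-x'y\in\mm^r$. In the same way, the indices $i>r$ give $xz'-x'z\in\mm^r$. Taking the difference, we obtain
$$
 xx'\prod_{\zeta^n=1}(x'-\zeta x)\,\in\,\mm^r .
$$
At most one of the factors $x'-\zeta x$ has order greater than one. Set $N:=r-n-2\geq pn+1$. Then $x'\equiv\zeta x$ modulo $\mm^{N+1}$ for some $\zeta$ with $\zeta^n=1$. From
$$
 x(y'-\zeta y)\,=\,(xy'-x'y)+y(x'-\zeta x),
$$
we get $y'\equiv\zeta y$ modulo $\mm^{N+1}$ as well.

The series $a^p$ has order $2rp$ and is invariant under scaling by $\zeta$. Therefore,
$$
 \phi(a^p)\equiv a^p\quad\text{and}\quad D(x')\equiv\zeta a^p\pmod{\mm^{2rp+N}}.
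$$
Since $\phi(a^p)=\phi(Dx)=f_\phi D(x')$, we conclude that $\zeta f_\phi\equiv1$ modulo $\mm^N$.
\end{proof}

\subsection{Rescaling the vector field}

\begin{proof}[Proof of Proposition \ref{prop: alpha}]
Let $S:=k[[x,y,t_1,\dots,t_m]]$. We let $\Gamma$ act on $x$ and $y$ by $\chi^{-1}$, and on the $t_j$ by two copies of the regular representation. If $\Gamma$ is trivial, then we take $m=0$ instead. Extend $D$ to $S$ by $D(t_j)=0$, and set
$$
 D_\lambda\,:=\,(1+\lambda x^{pn})\,D,\qquad\lambda\in k.
$$
The coefficients of $D_\lambda$ are $\Gamma$-invariant $p$-th powers. Hence, $D_\lambda^p=0$ and $\gamma D_\lambda\gamma^{-1}=\chi(\gamma)D_\lambda$. We obtain $G$-actions that fix the closed point and whose ring of invariants does not depend on $\lambda$. They are free at all points where $(x,y)\neq0$ and where $(t_1,\dots,t_m)$ has trivial stabiliser in $\Gamma$. So they are small, and very small if $m=0$.

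If the actions for $\lambda$ and $\mu$ are conjugate, then
\begin{equation}\label{eq: conjugate}
 \phi D_\lambda\phi^{-1}\,=\,cD_\mu
\end{equation}
for some automorphism $\phi$ of $S$ and some $c\in k^\times$. It suffices to show that for given $\lambda$, this is possible for only finitely many $\mu$.

We first reduce to $m=0$. The automorphism $\phi$ preserves $(a^p,b^p)S$, and hence its radical $(x,y)S$. So the reductions of $\phi(x)$ and $\phi(y)$ modulo $(t_1,\dots,t_m)$ define an automorphism of $k[[x,y]]$. It again satisfies \eqref{eq: conjugate}, as one sees by evaluating $\phi D_\lambda=cD_\mu\phi$ on $x$ and $y$ and setting $t_j=0$.

For $m=0$, equation \eqref{eq: conjugate} says that $\phi\in\Phi$ and
$$
 (1+\lambda\phi(x)^{pn})\,f_\phi\,=\,c\,(1+\mu x^{pn}).
$$
If $\phi\in\Phi_0$, then Lemma \ref{lem: symmetries} gives $\lambda=\mu$. Now suppose that $\phi_1$ and $\phi_2$ carry $D_\lambda$ to scalar multiples of $D_{\mu_1}$ and $D_{\mu_2}$ and have the same class in $\Phi/\Phi_0$. Applying the previous case to $\phi_2\phi_1^{-1}$, we get $\mu_1=\mu_2$. So at most $[\Phi:\Phi_0]$ values of $\mu$ occur.
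\end{proof}

\section{Group schemes whose actions are determined by their quotients}\label{sec: general}

In this section, we treat the remaining group schemes and finish the proof of Theorem \ref{intro: range}. We write $\C_p$ for the cyclic group of order $p$. We will use \cite[Lemma 2.3]{LRQ}: over an algebraically closed field of characteristic $p$, a finite group scheme fails to be linearly reductive precisely when it contains $\balpha_p$ or $\C_p$.

The following example shows the mechanism in its simplest form.

\begin{Example}
Let $\bmu_p$ act on $S=k[[t,w_1,w_2,y_1,y_2]]$ with weight one on $w_1,w_2$ and trivially on the other variables. For $u\in\{1,1+t\}$, let $\sigma_u$ fix $t,w_1,w_2$, and let
$$
 \sigma_u(y_1)=y_1+uw_1^p-t^p,\qquad\sigma_u(y_2)=y_2+uw_2^p .
$$
This gives two small actions of $\bmu_p\times\C_p$. Multiplying the monomials of degree $pj$ in $w_1,w_2$ by $(1+t)^j$ is an automorphism of $S^{\bmu_p}$ that carries $\sigma_1$ to $\sigma_{1+t}$. So the quotients are isomorphic. However, the reduced fixed locus of $\sigma_1$ is regular and that of $\sigma_{1+t}$ is singular. Hence, the actions are not conjugate.
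\end{Example}

\subsection{An invariant of small actions}
Consider a small action of a finite group scheme $G$ on $Y\cong\hA^d$, with quotient map $\pi:Y\to X$. We call a point of $Y$ \emph{wild} if its stabiliser is not linearly reductive.

The wild points form a closed subset. Indeed, the points whose geometric stabiliser contains $\C_p$ form the union of the fixed loci of the elements of order $p$ in $G(k)$. The points whose geometric stabiliser contains $\balpha_p$ form the image of the closed subset
$$
 \{(y,[\xi])\,:\,\xi^{[p]}=0\text{ and the vector field of $\xi$ vanishes at }y\}
$$
of $Y\times\mathbb{P}(\Lie G)$. Let $X^\wild\subseteq X$ be the image of the wild locus.

\begin{Definition}
We set
$$
 \iota(Y)\,:=\,\prod_x\,[\kappa(y):\kappa(x)]_\ins,
$$
where $x$ runs through the generic points of $X^\wild$, where $y$ is a point above $x$, and where $[-:-]_\ins$ is the inseparable degree.
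\end{Definition}

Since $G(k)$ is transitive on the fibres of $\pi$, the choice of $y$ does not matter. Conjugate actions have the same invariant $\iota$.

We will control the wild locus by means of the regular representation. Let $kG$ be the Hopf algebra dual to $k[G]$, with augmentation $\aug:kG\to k$. For a $k$-algebra $A$, the group $G(A)$ is a subgroup of $(kG\otimes A)^\times$, and we let $G$ act on $kG$ by left multiplication. The linear form $\aug$ is invariant.

\begin{Lemma}\label{lem: regular}
Let $\Omega\supseteq k$ be a field and let $G_m\subseteq G_\Omega$ be the stabiliser of an element $m\in kG\otimes\Omega$.
\begin{enumerate}
\item If $m$ is a unit, then $G_m$ is trivial.
\item If $\aug(m)\neq0$, then $G_m$ is linearly reductive.
\end{enumerate}
\end{Lemma}

\begin{proof}
Claim (1) is clear. In (2), the trivial $G_m$-module $\Omega m$ is a direct summand of $kG\otimes\Omega$. The latter is a projective $G_m$-module, because a finite-dimensional Hopf algebra is free over each Hopf subalgebra \cite{NZ}. So the trivial module is projective, and taking $G_m$-invariants is exact.
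\end{proof}

\subsection{An arc in the normaliser}
Until the end of Section \ref{subsec: construction}, we assume that $G$ has a subgroup scheme $H$ such that
\begin{equation}\label{eq: H}
 H\cong\balpha_p\text{ or }H\cong\C_p,\qquad\text{and}\qquad G^\circ\not\subseteq H.
\end{equation}
Embed $G$ into $L:=\GL_n$ for some $n$. Let $N$ be the scheme-theoretic normaliser of $H$ in $L$, and set
$$
 Q\,:=\,N/H\,\supseteq\,B\,:=\,(N\cap G)/H.
$$

\begin{Lemma}\label{lem: arc}
There is a morphism $c:\Spec k[[s]]\to Q$ with $c(0)=1$ such that
\begin{enumerate}
\item $\widehat{\OO}_{Q,1}\to k[[s]]$ is surjective, and
\item the functions on $Q/B$ pull back to elements of $k[[s^p]]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First, we show that $Q$ is smooth. The centraliser $C$ of $H$ in $L$ is open in the vector space $\End_H(k^n)$, so it is smooth. The quotient $N/C$ is a subgroup scheme of $\Aut(H)$. If $H\cong\C_p$, then $\Aut(H)$ is \'etale. If $H\cong\balpha_p$, then $\Aut(H)=\GG_m$. In this case, $H$ is determined by its Lie algebra, which is spanned by a nilpotent matrix. Such a matrix is conjugate to all of its non-zero multiples, so $N/C=\GG_m$. In both cases $N$ is smooth, and hence so is $Q$.

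Next, we show that $B$ is not \'etale. It is the fixed scheme of $H$ acting on $G/H$ by left translation. Since $G^\circ\not\subseteq H$, the tangent space of $G/H$ at the base point is non-zero. The unipotent group scheme $H$ fixes a non-zero vector in it, so $\Lie(B)\neq0$. Now $B^\circ$ either contains $\balpha_p$ or is diagonalisable. Thus, $B$ contains a connected subgroup scheme $B_1$ of length $p$.

The fibre of $Q\to Q/B_1$ over the base point is $B_1$, whose tangent space has dimension one. Hence, $\widehat{\OO}_{Q,1}$ has a regular system of parameters $s,t_2,\dots,t_l$ in which the $t_j$ come from $Q/B_1$. Let $c$ be given by $t_2=\dots=t_l=0$, so that (1) holds. The derivation generating the right action of $B_1$ kills the $t_j$, and it does not vanish at $1$ because the action is free. So it induces a unit multiple of $d/ds$ on $k[[s]]$. It kills all functions on $Q/B$, which proves (2).
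\end{proof}

\subsection{Two actions with the same quotient}\label{subsec: construction}
For a representation $V$ of $G$, we let $G\times G$ act on $L\times V$ by
$$
 (g_1,g_2)\cdot(l,v)\,=\,(g_1lg_2^{-1},\,g_1v).
$$
Each factor acts freely. Dividing by the second factor, by the first factor, and by both, we obtain affine varieties
$$
 A_1(V)=L/G\times V,\qquad A_2(V)=G\backslash(L\times V),\qquad A(V).
$$
The remaining factor $G$ acts on $A_i(V)$ with quotient $A(V)$.

We take the images of $(1,0)$ as base points, and a hat denotes the spectrum of the completed local ring at the base point. Since $G\times\{0\}\subseteq L\times V$ is stable, the base point of $A_i(V)$ is fixed by $G$. It is thus the only point above the base point of $A(V)$, so that
$$
 \widehat{A}_i(V)\,=\,A_i(V)\times_{A(V)}\widehat{A}(V).
$$
In particular, stabilisers of points of $\widehat{A}_i(V)$ can be computed on $A_i(V)$.

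We will use two kinds of morphisms to these varieties.
\begin{enumerate}
\item The composition $\{1\}\times V\to L\times V\to A_i(V)$ is a closed immersion. Its image is the fibre over the base point of $L/G$ for $i=1$, and of $G\backslash L$ for $i=2$.
\item Since $N$ normalises $H$, the composition $N\times V^H\to L\times V\to A_i(V)$ factors through a finite morphism
$$
 q_i\,:\,Q\times V^H\,\to\,A_i(V).
$$
The morphism $q_1$ factors through $Q/B\times V^H$, and $H$ fixes its image pointwise.
\end{enumerate}

\begin{Proposition}\label{prop: general}
If $G$ has a subgroup scheme $H$ as in \eqref{eq: H}, then there are small $G$-actions on $Y_1\cong\hA^d$ and $Y_2\cong\hA^d$ with $Y_1/G\cong Y_2/G$ and $\iota(Y_1)<\iota(Y_2)$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: the construction.}
By Chevalley's theorem \cite[Theorem 4.27]{Milne}, $H$ is the stabiliser of a line $kw$ in some representation $W$ of $G$. Since $H$ has no non-trivial characters, it is the stabiliser of the vector $w$. With $c$ as in Lemma \ref{lem: arc}, we consider the finite morphism
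$$
 \gamma\,:\,\Spec k[[s]]\,\to\,\widehat{A}_1(W),\qquad s\,\mapsto\,q_1(c(s),s^pw).
$$
The generic point of its image has stabiliser $H$. Let $f_1,\dots,f_r$ generate the ideal of the image of $\gamma$ in $\widehat{A}(W)$.

Set $M:=(kG)^{r+2}$, with points $(m_1,\dots,m_{r+2})$, and set $V:=W\oplus M$. On $\widehat{A}(V)$, we have the functions
$$
 h_j\,:=\,\aug(m_j)-f_j,\qquad j=1,\dots,r.
$$
Their common zeros define closed subschemes
$$
 Y_i\,\subseteq\,\widehat{A}_i(V)\qquad\text{and}\qquad Z\,\subseteq\,(L\times V)\times_{A(V)}\widehat{A}(V).
$$
By base change, $Z$ is a torsor over $Y_1$ under the second factor of $G\times G$, and over $Y_2$ under the first. Hence,
$$
 Y_1/G\,=\,Z/(G\times G)\,=\,Y_2/G\,=:\,X.
$$
As in Proposition \ref{prop: compare} (2), a field-valued point of $Z$ and its images in $Y_1$ and $Y_2$ have isomorphic stabilisers.

\smallskip\noindent
\textbf{Step 2: the actions are small.}
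The ambient scheme of $Z$ is the disjoint union of the completions of $L\times V$ at the points $(g,0)$ with $g\in G(k)$. The $\aug(m_j)$ are independent linear forms on $M$, while the $f_j$ come from $L\times W$ and vanish at these points. So the $h_j$ are part of a regular system of parameters at each of them, and $Z$ is regular. By flat descent, the $Y_i$ are regular. Thus, $Y_i\cong\hA^d$ with $d=\dim Z$, and the closed points are fixed.

The $h_j$ do not involve $m_{r+1}$ and $m_{r+2}$. Hence, the locus in $Z$ where neither of these two is a unit has codimension at least two. Outside this locus, stabilisers are trivial by Lemma \ref{lem: regular} (1). As $Z\to Y_i$ is finite and faithfully flat, both actions are small. By Step 1, they define the same closed subset $X^\wild\subseteq X$.

\smallskip\noindent
\textbf{Step 3: the wild locus.}
Let $F\subseteq Z$ be the completion at $(1,0,0)$ of
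$$
 \{(1,0,m)\in L\times W\times M\,:\,\aug(m_1)=\dots=\aug(m_r)=0\}.
$$
Both morphisms $F\to Y_i$ are closed immersions.

Let $v_1,\dots,v_e$ be linear coordinates on $M^H$, and set $E:=\Spec k[[s,v_1,\dots,v_e]]$. We define finite morphisms
$$
 \psi_i\,:\,E\,\to\,\widehat{A}_i(V),\qquad(s,v)\,\mapsto\,q_i(c(s),s^pw,v).
$$
The $f_j$ vanish on $E$ by their definition, and the $\aug(m_j)$ vanish on $M^H$ by Lemma \ref{lem: regular} (2). So $\psi_i$ factors through $Y_i$. On the faithfully flat cover $E\times_QN$ of $E$, both $\psi_i$ lift to the same morphism to $Z$. Therefore, they induce the same morphism $E\to X$.

Let $X_E$ and $X_F$ be the images of $E$ and $F$ in $X$, which are closed. We claim that
\begin{equation}\label{eq: wild}
 X_E\,\subseteq\,X^\wild\,\subseteq\,X_E\cup X_F .
\end{equation}
The first inclusion holds because $H$ fixes $\psi_1(E)$ pointwise.

For the second, let $y\in Y_1$ be wild. By Lemma \ref{lem: regular} (2), all $\aug(m_j)$ vanish at $y$, and hence so do all $f_j$. After translating $y$ by an element of $G(k)$, we may therefore assume that its image $\bar{y}\in\widehat{A}_1(W)$ lies on the image of $\gamma$. If $\bar{y}$ is the closed point, then $y$ lies in the image of $F$. Otherwise, $\bar{y}$ has stabiliser $H$. The stabiliser of $y$ is a non-trivial subgroup scheme of it, so it equals $H$. Thus, the $M$-component of $y$ lies in $M^H$. Now $\psi_1(E)$ is cut out by the ideal of the image of $\gamma$ and the linear equations of $M^H$, because these generate the kernel of the finite homomorphism $\OO(\widehat{A}_1(V))\to\OO(E)$. Hence, $y\in\psi_1(E)$, which proves \eqref{eq: wild}.

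The $W$-component vanishes on $F$ but not on $E$, so $X_E\not\subseteq X_F$. By \eqref{eq: wild}, the generic point $x_0$ of $X_E$ is a generic point of $X^\wild$, and every other generic point $x$ lies in $X_F$. A point of $F$ above such an $x$ has the same residue field as its images in $Y_1$ and $Y_2$. So $x$ contributes the same factor to $\iota(Y_1)$ and to $\iota(Y_2)$.

\smallskip\noindent
\textbf{Step 4: the factor at $x_0$.}
Let $K$ be the function field of $E$, and let $K_i\subseteq K$ be the residue field of the generic point of $\psi_i(E)$. We have
$$
 [K:\kappa(x_0)]_\ins\,=\,[K:K_i]_\ins\cdot[K_i:\kappa(x_0)]_\ins .
$$
It thus suffices to show that $K/K_1$ is inseparable and that $K/K_2$ is separable.

Since $q_1$ factors through $Q/B\times V^H$, Lemma \ref{lem: arc} (2) shows that $K_1$ is contained in $\Frac k[[s^p,v_1,\dots,v_e]]$. So $K/K_1$ is inseparable.

Let $\partial$ be a $K_2$-derivation of $K$. Applying ${\rm id}+\varepsilon\partial$ to the $K$-point $(c,s^pw,v)$ of $Q\times V^H$, we obtain a point with values in $K[\varepsilon]/(\varepsilon^2)$. As $\partial(s^p)=0$, it has the form $(c',s^pw,v')$. It has the same image in $A_2(V)$ as the constant point $(c,s^pw,v)$. On an fppf cover, we can lift $c$ and $c'$ to points $\nu$ and $\nu'$ of $N$. There is then a point $g$ of $G$ with
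$$
 (\nu',s^pw,v')\,=\,(g\nu,\,s^pgw,\,gv).
$$
The middle entry gives $gw=w$, so $g$ is a point of $H$. Hence, $c'=c$ and $v'=v$. This means that $\partial$ kills the $v_j$ and all functions pulled back from $Q$. By Lemma \ref{lem: arc} (1), one of these functions is a uniformiser $s'$ of $k[[s]]$. Since $K=K^p(s',v_1,\dots,v_e)$, we get $\partial=0$. Therefore, the finite extension $K/K_2$ is separable.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{thm: range}
For a finite group scheme $G$ over $k$, the following are equivalent:
\begin{enumerate}
\item Any two small actions of $G$ with isomorphic quotients are conjugate.
\item $G$ is \'etale or linearly reductive.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is Theorem \ref{thm: main} (3).

Assume that (2) fails. Then $G^\circ$ is non-trivial, and $G$ has a subgroup scheme $H$ isomorphic to $\balpha_p$ or $\C_p$. If $G^\circ\subseteq H$, then $G^\circ\cong\balpha_p$, and (1) fails by Proposition \ref{prop: alpha}. Otherwise, (1) fails by Proposition \ref{prop: general}.
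\end{proof}

The actions in Proposition \ref{prop: general} are not very small, and we do not claim that either of them is linearisable. So Theorem \ref{thm: range} leaves two restricted versions of the problem open.

\begin{Questions}\leavevmode
\begin{enumerate}
\item For which $G$ are all \emph{very small} actions determined by their quotients? By Proposition \ref{prop: alpha}, this fails for $\balpha_p$.
\item For which $G$ is a small action linearisable as soon as its quotient is isomorphic to that of a small linear action? By Example \ref{ex: nonlinear}, this fails for $\balpha_p\times\balpha_p$.
\end{enumerate}
\end{Questions}

\end{document}
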